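# A direct proof of the Baldi–Klingler–Ullmo theorem on hypersurfaces with good reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baldi, Klingler and Ullmo proved that, in large dimension and degree, one proper closed subset of the space of smooth hypersurfaces contains, for every $S$, all components of positive period dimension of the Zariski closure of the $S$-integral points. Their proof combines the Lawrence–Venkatesh theorem with the geometric Zilber–Pink theorem. We give a short proof from classical results that assumes neither of these, nor any Ax–Schanuel theorem. It covers the original range, and also every degree $d\ge3$ once the dimension is large.

## 1. Introduction

Let $n,d\ge3$, and let $U\subset\mathbb P^m_{\mathbb Z}$, with $m=\binom{n+1+d}{d}-1$, be the scheme of smooth hypersurfaces of degree $d$ in $\mathbb P^{n+1}$. An *orbit* in $U$ means an orbit of $\mathrm{PGL}_{n+2}(\mathbb C)$.

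Let $V$ be the primitive middle cohomology, over $\mathbb C$, of one such hypersurface. Let $G$ be the orthogonal or symplectic group of its intersection form, and $\mathfrak g=\operatorname{Lie}G$. The Hodge filtration $F$ induces a filtration on $\mathfrak g$. Put $h^j=\dim\operatorname{gr}_F^j\mathfrak g$, so that $h^j=h^{-j}$, and define
$$T(x)=\max\Big\{\sum_{j>0}jc_j\ :\ 0\le c_j\le h^j,\ \sum_{j>0}c_j\le x\Big\}.$$
Our only hypothesis is
$$\sum_{j>0}jh^j>2\,T(h^0+m).\tag{$*$}$$

**Theorem 1.** *Assume $(*)$. There is a closed subscheme $E\subset U$, with $E_{\mathbb Q}\ne U_{\mathbb Q}$, such that for every finite set of primes $S$ the set $U(\mathbb Z[1/S])\setminus E(\mathbb Q)$ lies in finitely many orbits. In particular, $E$ contains every irreducible component of positive period dimension of the Zariski closure of $U(\mathbb Z[1/S])$.*

The last sentence follows because orbits are closed and the period map is constant on them.

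**Proposition 2.** *There is an absolute constant $n_1$ such that $(*)$ holds for all $n\ge n_1$ and all $d\ge3$.*

### Previous results

Lawrence and Venkatesh [LV, Theorem 10.1, Proposition 10.2] proved that $U(\mathbb Z[1/S])$ is not Zariski dense for $n\ge n_0$ and $d\ge d_0(n)$. Ji [Ji] made the constants effective. Baldi, Klingler and Ullmo [BKU1, Theorem 1.2] obtained, in the same range, an exceptional set $E$ independent of $S$.

The constants $n_0$ and $d_0(n)$ are chosen in [LV] to ensure that
$$\sum_{j>0}h^j\ge h+m,\qquad \sum_{j>0}jh^j>T(h+m)+T(\tfrac32h+m),$$
where $h=h^0+1$ includes the scalars. Their $T(x)$ is the sum of the $x$ largest adjoint Hodge weights, and by the first inequality it agrees with ours at these arguments. Since our $T$ is nondecreasing, the second inequality implies $(*)$. **Thus Theorem 1 contains [BKU1, Theorem 1.2] in its full range.**

The known proof has two layers.

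* The first is [LV, §§9–11], which shows that monodromy drops on the closure of the integral points. It uses the Ax–Schanuel theorem of Bakker and Tsimerman [BT], semisimplification in reductive groups, and the combinatorics of parabolic subgroups. This machinery is extended in [LS] and [KrM].
* The second is the geometric Zilber–Pink theorem [BKU2], which confines the subvarieties where monodromy drops. Baldi and Urbanik [BU] reproved it without o-minimality, using the Ax–Schanuel theorem of [BCFN]. This is the simplest previous route known to me, and it still needs the first layer.

### What is new

1. We define $E$ before any arithmetic is done, by local intersection dimensions. The defining condition is constructible, so it is enough to examine a generic point (§3). One short argument then replaces both the Ax–Schanuel step and the Zilber–Pink step. Hodge loci and Mumford–Tate groups do not appear.
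2. Two elementary lemmas (§4) replace the theory of reductive groups used in [LV] to treat non-semisimple representations. The main estimate comes from the fact that a nilradical is isotropic for the trace form.
3. Proposition 2 removes the condition $d\ge d_0(n)$ in large dimension.

The arithmetic strategy of §5, including the choice of prime and the use of purity, is that of [LV]. The computation with the connection form in §3 adapts that of [BCFN], which goes back to Ax. Algebraic families of subvarieties of a frame bundle are used as in [BU]. The normality argument in Lemma 3 is familiar from the work of Campana and Kollár on Shafarevich maps, and the square-root device in Lemma 5 is classical. All these arguments are given in full.

## 2. Notation and classical inputs

Let $\mathcal H$ be the primitive de Rham bundle on $U_{\mathbb Q}$, with its pairing, its Hodge filtration and its algebraic Gauss–Manin connection $\nabla$.

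Let $D$ be the projective variety of filtrations $F$ of $V$ that have the dimensions of the Hodge filtration and satisfy $(F^j)^\perp=F^{n+1-j}$. By Witt's theorem $D$ is homogeneous under $G$. Its dimension is $\sum_{j>0}h^j$. Fix a projective embedding of $D$.

Let $P\to U_{\mathbb C}$ be the principal $G$-bundle of pairs $x=(y,\alpha)$, where $\alpha:V\to\mathcal H_y$ is an isometry. Define an algebraic map
$$\psi:P\to D,\qquad \psi(y,\alpha)=\alpha^{-1}F_y.$$
Each $x$ extends to a unique flat analytic section $\sigma_x$ of $P$ near $y$. The *local period map* is $\Phi_x=\psi\circ\sigma_x$.

We use three facts from geometry.

**(G1)** Stabilizers in $\mathrm{PGL}_{n+2}$ are finite [MM], so all orbits are closed and smooth of dimension $e=(n+2)^2-1$. The kernel of $d\Phi_x$ is the tangent space to the orbit (Griffiths; see [Vo, Ch. 6]).

**(G2)** The Zariski closure of the monodromy group over $U(\mathbb C)$ contains $G^\circ$ [Be]. As $\dim V\ge10$, the Lie algebra $\mathfrak g$ is simple.

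**(G3)** If the pullback of $\mathcal H$ to a smooth connected quasi-projective variety has finite monodromy, then its Hodge filtration is flat. This is the theorem of the fixed part [D1, §4.1], applied on a finite cover.

For $y\in U(\mathbb Z[1/S])$, let $H_{y,\ell}$ be the primitive $\ell$-adic cohomology of the corresponding hypersurface. The group $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$ acts on it by similitudes. We use four facts from arithmetic.

**(A1)** $H_{y,\ell}$ is unramified at $p\notin S\cup\{\ell\}$. The characteristic polynomial $\chi_{y,p}$ of geometric Frobenius at $p$ has integer coefficients, is independent of $\ell$, and has roots of absolute value $p^{n/2}$ [D2]. For fixed $S$ and $\ell$, the $H_{y,\ell}$ have only finitely many semisimplifications (Faltings's lemma [F1, proof of Satz 5]).

**(A2)** For $p\notin S$, the representation $H_{y,p}$ is crystalline at $p$. The module $D_{\rm cris}(H_{y,p})$ is $\mathcal H_y\otimes\mathbb Q_p$, with its pairing, its Hodge filtration and its crystalline Frobenius $\varphi$ [F2]. Here $\varphi$ is a similitude with multiplier $p^n$ and characteristic polynomial $\chi_{y,p}$ [KaM]. Crystalline representations are closed under tensor operations and subquotients. On them $D_{\rm cris}$ is an exact tensor functor, strictly compatible with filtrations. A crystalline character of Hodge–Tate weight $0$ is unramified [Fo].

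**(A3)** For all large $p$, flat sections of $\mathcal H$ converge on the closed polydisc of radius $|p|$ about any point of $U(\mathbb Z_p)$. Parallel transport between $\mathbb Z_p$-points of this polydisc commutes with $\varphi$ ([BO]; see also the account in [LV, §3]).

**(A4)** For $\ell\notin S$, the Zariski closure of the Galois image in $\mathrm{GL}(H_{y,\ell})$ contains, over $\mathbb C_\ell$, the Hodge–Tate cocharacter. This cocharacter has weight $q$ with multiplicity $\dim\operatorname{gr}^q_FV$ [Se, §1].

## 3. The exceptional set

Call $y\in U(\mathbb C)$ *generic* if it lies on no proper closed subvariety defined over $\overline{\mathbb Q}$. Every nonempty Zariski open subset of $U_{\mathbb C}$ contains a generic point.

**Lemma 3.** *Let $Y$ be a smooth connected quasi-projective complex variety. Let $Y\to U_{\mathbb C}$ be a morphism whose image has a generic point in its closure. Then the monodromy group $\Gamma_Y\subset G$ of the pullback of $\mathcal H$ is finite, or its Zariski closure contains $G^\circ$.*

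*Proof.* Spread out the morphism, together with a normal crossings compactification of $Y$, over a finitely generated $\overline{\mathbb Q}$-subalgebra of $\mathbb C$. After localizing this algebra, we obtain smooth connected $\overline{\mathbb Q}$-varieties $\mathcal Y\to B$ such that $\mathcal Y(\mathbb C)\to B(\mathbb C)$ is a topological fibre bundle with $Y$ as one fibre. We also obtain a morphism $\mathcal Y\to U_{\overline{\mathbb Q}}$ extending the given one. The homotopy sequence shows that $\Gamma_Y$ is normal in $\Gamma_{\mathcal Y}$.

The closure of the image of $\mathcal Y$ is defined over $\overline{\mathbb Q}$ and contains a generic point, so $\mathcal Y\to U_{\overline{\mathbb Q}}$ is dominant. A dominant morphism of smooth connected varieties has image of finite index on fundamental groups [Ko, Ch. 2]. By (G2), the closure of $\Gamma_{\mathcal Y}$ contains $G^\circ$. Hence the Lie algebra of the closure of $\Gamma_Y$ is an ideal of $\mathfrak g$, so it is $0$ or $\mathfrak g$. ∎

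**Proposition 4.** *Fix $\delta\ge1$. Let $\mathcal E_\delta$ be the set of $y\in U(\mathbb C)$ such that*
$$\dim_y\Phi_x^{-1}(C)>e$$
*for some $x\in P$ above $y$ and some closed $C\subset D$ of codimension $>m$ cut out by forms of degree $\delta$. Then $\mathcal E_\delta$ is not Zariski dense.*

*Proof.* A dense constructible set contains a nonempty open set. So it suffices to show that $\mathcal E_\delta$ is constructible and contains no generic point.

**Constructibility.** The sets $C=C_b$ in question are parametrized by an open subset $B$ of an affine space of tuples of forms. Work Zariski locally on $P\times B$. Take affine coordinates $z_1,\dots,z_m$ on $U$, and equations $f_i(x,b)=0$ for the condition $\psi(x)\in C_b$.

Since $\nabla$ is algebraic, the $\partial/\partial z_j$ lift to algebraic vector fields on $P$ tangent to the flat sections. Hence the Taylor coefficients at $y$ of the functions $f_i(\sigma_x(\cdot),b)$ are regular functions of $(x,b)$. Let $I$ be the ideal generated by these Taylor series in the power series ring $(\widehat{\mathcal O},\mathfrak m)$ at $y$. Then
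$$\dim\widehat{\mathcal O}/I>e\iff\dim_{\mathbb C}\widehat{\mathcal O}/(I+\mathfrak m^{r+1})\ge\binom{r+e+1}{e+1}\quad\text{for all }r\ge0.$$
Indeed, $\Rightarrow$ is Noether normalization in the associated graded ring, and $\Leftarrow$ is the Hilbert–Samuel theorem.

Each inequality on the right is an upper bound on the rank of a matrix of regular functions. So the pairs $(x,b)$ with $\dim_y\Phi_x^{-1}(C_b)>e$ form a closed set. Its image $\mathcal E_\delta$ is constructible.

**No generic point.** Suppose that $y\in\mathcal E_\delta$ is generic, with $x$ and $C$ as in the statement. Choose an irreducible analytic set $A\subset\Phi_x^{-1}(C)$ through $y$, of dimension $>e$. Let $Z\subset P$ be the Zariski closure of $\sigma_x(A)$. By the identity principle, $Z$ is irreducible and every nonempty open piece of $\sigma_x(A)$ is Zariski dense in $Z$. On each fibre of $P$, the map $\psi$ is an orbit map of $G$. Therefore
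$$\dim Z\le\dim\psi^{-1}(C)=m+\dim G-\operatorname{codim}C<\dim G.\tag{1}$$

Consider the algebraic $\mathfrak g$-valued form $\omega=\alpha^{-1}\nabla\alpha$ on $P$. Over the domain of $\sigma_x$, write $\alpha=\sigma_x\,g$, where $g$ is a holomorphic $G$-valued function. Then $\omega=g^{-1}dg$, and $g=1$ on $\sigma_x(A)$.

Choose a smooth affine dense open subset $Y\subset Z$ on which $\omega|_{TY}$ has constant rank, and a point $u_0\in Y\cap\sigma_x(A)$. By the constant rank theorem, $g$ maps a neighbourhood of $u_0$ in $Y$ submersively onto a submanifold $M\subset G$. In this neighbourhood,
$$\omega(T_uY)=g(u)^{-1}\,T_{g(u)}M.$$
Put $\mathfrak a=T_1M$. The algebraic condition $\omega(T_uY)=\mathfrak a$ holds on $\sigma_x(A)$ near $u_0$, so it holds on all of $Y$. Thus the left-invariant vector fields given by $\mathfrak a$ are tangent to $M$. So are their brackets, and $\mathfrak a$ is a Lie subalgebra. By (1), $\mathfrak a\ne\mathfrak g$.

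Continue $g$ along any path in $Y$ starting at $u_0$. Since $g^{-1}dg$ takes values in $\mathfrak a$, the function $g$ stays in the connected Lie subgroup $K\subset G$ with Lie algebra $\mathfrak a$. Its values at the ends of loops form the monodromy group. Hence $\Gamma_Y\subset K$, and $\Gamma_Y$ normalizes $\mathfrak a$.

Lemma 3 applies to $Y$, because $x\in Z$ lies above $y$. If $\Gamma_Y$ were infinite, then $\mathfrak a$ would be a proper ideal of $\mathfrak g$, hence zero. This would give $\Gamma_Y\subset K=\{1\}$, which is absurd. So $\Gamma_Y$ is finite. By (G3), $\Phi_x$ is constant on a nonempty open piece of $A$. Since $\dim A>e$, this contradicts (G1). ∎

## 4. Two lemmas of linear algebra

A flag $W=(0=W_0\subseteq\dots\subseteq W_k=V)$ is *self-dual* if $W_i^\perp=W_{k-i}$ for all $i$. Let $R_W\subset G$ be the subgroup that preserves $W$ and acts trivially on $\operatorname{gr}^W$. Its Lie algebra is
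$$\mathfrak r_W=\{\xi\in\mathfrak g:\ \xi W_i\subset W_{i-1}\text{ for all }i\}.$$
For a similitude $s$ of $V$, let $G_s$ be its centralizer in $G$.

**Lemma 5.** *Let $s$ be a semisimple similitude, let $W,W'$ be $s$-stable self-dual flags of the same length, and let $F,F'\in D$. Suppose there are $s$-equivariant isomorphisms $\operatorname{gr}^W_i\to\operatorname{gr}^{W'}_i$ carrying the filtrations induced by $F$ to those induced by $F'$. Then $F'\in G_sR_WF$.*

*Proof.* We first give a way to turn $g\in\mathrm{GL}(V)$ into an isometry. Let $g^*$ be its adjoint and put $a=g^*g$. By Hermite interpolation there is a polynomial $\beta$ with $\beta(a)^2=a^{-1}$ and $\beta(1)=1$. Since $a^*=a$, the element $\tilde g=g\beta(a)$ lies in $G$. It has three properties.

1. If a subspace $L$ satisfies $g(L^\perp)=(gL)^\perp$, then $\tilde gL=gL$. Indeed $\langle L^\perp,aL\rangle=\langle gL^\perp,gL\rangle=0$, so $a$ preserves $L$.
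2. If $g$ commutes with $s$, so does $\tilde g$. Indeed $s^*$ is a scalar multiple of $s^{-1}$, so $g^*$ commutes with $s$.
3. If $g$ preserves $W$ and acts trivially on $\operatorname{gr}^W$, then $\tilde g\in R_W$. Indeed $g^*$ does the same by self-duality, and $\beta(1)=1$.

As $s$ is semisimple, both flags split $s$-equivariantly. So the given isomorphisms lift to some $g\in\mathrm{GL}(V)$ commuting with $s$. This $g$ carries each subspace
$$L_{i,j}=W_{i-1}+(F^j\cap W_i)$$
to the corresponding subspace $L'_{i,j}$ for $(W',F')$. We have $L_{i,j}^\perp=L_{k+1-i,\,n+1-j}$, and likewise for $L'$. By properties 1 and 2, $\tilde g$ lies in $G_s$ and also carries $L_{i,j}$ to $L'_{i,j}$. Hence $\tilde gW=W'$, and $F''=\tilde g^{-1}F'$ induces the same filtration on $\operatorname{gr}^W$ as $F$.

Choose a basis of each $\operatorname{gr}_i^W$ adapted to this filtration. Lift these bases once to a basis of $V$ adapted to $F$, and once to a basis adapted to $F''$. The map $u$ sending the first lift to the second acts trivially on $\operatorname{gr}^W$, and $uF=F''$. By properties 1 and 3, $\tilde u\in R_W$ and $\tilde uF=F''$. Thus $F'=\tilde g\tilde uF$. ∎

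**Lemma 6.** *Assume $(*)$. Let $W$ be self-dual, let $F\in D$, and put $r^j=\dim\operatorname{gr}^j_F\mathfrak r_W$. If $\sum_jjr^j=0$, then $R_WF$ has codimension $>h^0+m$ in $D$.*

*Proof.* We have $\dim R_WF=\dim(\mathfrak r_W/F^0\mathfrak r_W)=\sum_{j>0}r^{-j}$. So the codimension is $c=\sum_{j>0}c_j$, where $c_j=h^j-r^{-j}$.

The form $\operatorname{tr}(\xi\eta)$ pairs $\operatorname{gr}_F^j\mathfrak g$ perfectly with $\operatorname{gr}_F^{-j}\mathfrak g$, and it vanishes on $\mathfrak r_W\times\mathfrak r_W$. Hence $r^j+r^{-j}\le h^j$, that is, $r^j\le c_j$. By hypothesis $\sum_{j>0}jr^{-j}=\sum_{j>0}jr^j$. Therefore
$$\sum_{j>0}jh^j=\sum_{j>0}jc_j+\sum_{j>0}jr^j\le2\sum_{j>0}jc_j\le2T(c).$$
Now $(*)$ forces $c>h^0+m$. ∎

## 5. Proof of Theorem 1

**Definition of $E$.** The triples $(s,W,F)$, consisting of a similitude, a self-dual flag (ignoring repetitions) and a point of $D$, form a variety of finite type. By Chevalley's theorem, the sets $G_sR_WF$ are the fibres of a constructible family over it. In a constructible family, closure commutes with taking fibres over a dense open subset of the base. Noetherian induction therefore gives $\delta=\delta(n,d)$ such that every closure $\overline{G_sR_WF}$ is cut out by forms of degree $\delta$.

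Let $E$ be the Zariski closure in $U$ of $\mathcal E_\delta\cap U(\mathbb Q)$. A set of rational points that lies on a complex hypersurface also lies on a rational one. So $E_{\mathbb Q}\ne U_{\mathbb Q}$ by Proposition 4.

Now fix $S$ and put $\Sigma=U(\mathbb Z[1/S])\setminus E(\mathbb Q)$. We must show that $\Sigma$ meets finitely many orbits. We may repeatedly partition $\Sigma$ into finitely many pieces and replace it by any nonempty piece.

**Step 1: choosing $p$.** Fix a prime $\ell\notin S$. By (A1) we may assume that the $H_{y,\ell}$, for $y\in\Sigma$, have the same semisimplification. Then $\chi_{y,p}$ is independent of $y\in\Sigma$ for all $p\notin S\cup\{\ell\}$.

For a similitude $\gamma$, let $\nu(\gamma)$ be the algebraic multiplicity of $1$ as an eigenvalue of $\operatorname{Ad}\gamma$ on the Lie algebra of the isometry group. This is the dimension of the centralizer of the semisimple part of $\gamma$ in that group. It depends only on the characteristic polynomial and the multiplier of $\gamma$, because the Lie algebra is $\bigwedge^2$ or $\operatorname{Sym}^2$ twisted by the inverse multiplier.

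The condition $\nu\le h^0$ is Zariski open, and it holds for the value at $2$ of the Hodge–Tate cocharacter. By (A4), it holds on a nonempty open, conjugation-invariant subset of the Galois group acting on $H_{y,\ell}$. By Chebotarev's theorem it holds for geometric Frobenius at infinitely many primes. Fix such a prime $p\notin S\cup\{\ell\}$, large enough for (A3). By (A2), the crystalline Frobenius at $p$ of every $y\in\Sigma$ satisfies $\nu(\varphi)\le h^0$.

**Step 2: confining the periods.** For each $y\in\Sigma$, choose a maximal Galois-stable totally isotropic subspace $L\subset H_{y,p}$. A composition series of $L$, together with its orthogonals, is a Galois-stable self-dual flag.

Its graded pieces are semisimple. Those other than $L^\perp/L$ are irreducible. In $L^\perp/L$, every stable subspace $M$ satisfies $M\cap M^\perp=0$ by the maximality of $L$, so it has a stable complement.

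By (A1), there are therefore finitely many possibilities for the ordered list of graded pieces. We may assume that this list is the same for all $y\in\Sigma$, up to isomorphism. We may also assume that all $y\in\Sigma$ are congruent modulo $p$ to one point $y_0\in\Sigma$.

Fix a field isomorphism $\mathbb C_p\cong\mathbb C$; it does not move rational points. Let $\Delta$ be the spectrum of the Tate algebra, over $\mathbb C_p$, of the polydisc of radius $|p|$ about $y_0$. It is a Noetherian scheme. Choose an isometry $V\cong\mathcal H_{y_0}\otimes\mathbb C$. By (A3), it extends to a flat isometric trivialization of $\mathcal H$ over $\Delta$. The Hodge filtration then defines a morphism
$$\Phi:\Delta\to D.$$
In this trivialization, the crystalline Frobenius operators of all $y\in\Sigma$ become a single similitude $\varphi$ of $V$. Let $s$ be its semisimple part. By Step 1, $\dim G_s\le h^0$.

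Applying $D_{\rm cris}$ to the chosen flags gives $\varphi$-stable self-dual flags $W_y$ in $V$. Their graded pieces, with the action of $\varphi$ and the filtration induced by $\Phi(y)$, are independent of $y$ up to isomorphism. An isomorphism that commutes with $\varphi$ commutes with $s$. Put $W=W_{y_0}$ and $F=\Phi(y_0)$. Lemma 5 gives
$$\Phi(\Sigma)\subset C:=\overline{G_sR_WF}.$$

**Step 3: $C$ has codimension $>m$.** Let $\mathfrak r\subset\operatorname{End}(H_{y_0,p})$ be defined from the Galois-stable flag in the same way as $\mathfrak r_W$. It is a representation of $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$. By (A2), $D_{\rm cris}(\mathfrak r)\otimes\mathbb C=\mathfrak r_W$ as filtered spaces. So the filtration on $D_{\rm cris}(\det\mathfrak r)$ jumps at
$$w=\sum_jj\dim\operatorname{gr}^j_F\mathfrak r_W.$$

The Tate twist $(\det\mathfrak r)(w)$ is crystalline of Hodge–Tate weight $0$ at $p$, hence unramified outside $S$. By the Kronecker–Weber theorem it is a continuous character $\prod_{q\in S}\mathbb Z_q^\times\to\mathbb Q_p^\times$. As $p\notin S$, it has finite order. Thus geometric Frobenius at a prime $q\notin S\cup\{p\}$ acts on $\det\mathfrak r$ by $q^w$ times a root of unity. By (A1), its eigenvalues on $\operatorname{End}(H_{y_0,p})$ have absolute value $1$. Hence $w=0$.

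Lemma 6 now gives
$$\operatorname{codim}C\ge\operatorname{codim}R_WF-\dim G_s>m.$$

**Step 4: finiteness.** Let $y\in\Sigma$. The schemes $\Delta$ and $U_{\mathbb C}$ have the same completed local ring at $y$. A formal flat frame is determined by its initial value. So the Taylor series of $\Phi$ at $y$ is that of a complex period map $\Phi_x$, for some $x$ above $y$. Since $y\notin\mathcal E_\delta$, and completion preserves dimension,
$$\dim_y\Phi^{-1}(C)\le e.\tag{2}$$

The preimage in $\Delta$ of the orbit of $y$ is closed, and it is regular of dimension $e$ at $y$. Let $O_y$ be its irreducible component through $y$. By (G1), $\Phi$ is constant on the formal completion of $O_y$ at $y$. By Krull's intersection theorem, it is constant on $O_y$. Therefore $O_y\subset\Phi^{-1}(C)$, and (2) shows that $O_y$ is an irreducible component of $\Phi^{-1}(C)$.

The Noetherian scheme $\Phi^{-1}(C)$ has finitely many irreducible components, and points in different orbits give disjoint sets $O_y$. So $\Sigma$ meets finitely many orbits. ∎

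## 6. Proof of Proposition 2

All implied constants in this section are absolute. Put $v_q=\dim\operatorname{gr}_F^qV$ and $N=\dim V$. Griffiths's description of the Hodge numbers by the Jacobian ring [Vo, Ch. 6], applied to the Fermat hypersurface, gives
$$v_q=\#\{(a_0,\dots,a_n)\in\{1,\dots,d-1\}^{n+1}:\ qd<a_0+\dots+a_n<(q+1)d\}.$$

Let $X=(a_0+\dots+a_n)/d$, with the $a_i$ independent and uniform. Each summand $a_i/d$ lies in $[0,1]$, has mean $1/2$, and has variance $(d-2)/(12d)\in[1/36,1/12]$. Given $a_1,\dots,a_n$, at most one value of $a_0$ makes $X$ an integer. Hence
$$N\ge\tfrac12(d-1)^{n+1},\qquad v_q/N\le2\Pr(q<X<q+1).$$
The Berry–Esseen theorem gives $v_q=O(Nn^{-1/2})$. The bound on the variance gives $\sum_q(q-n/2)^2v_q=O(Nn)$. Since $\mathfrak g\subset\operatorname{End}V$, we have $h^j\le\sum_qv_qv_{q+j}$. It follows that
$$h^j=O(N^2n^{-1/2}),\qquad\sum_jj^2h^j=O(N^2n).\tag{3}$$

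For $d\ge3$ we have $d+1\le(d-1)^2$ and $1+d/2\le\frac58(d-1)^2$. Thus
$$m<\prod_{i=1}^{n+1}\Big(1+\frac di\Big)\le(d+1)\Big(1+\frac d2\Big)^n\le4\Big(\frac58\Big)^nN^2.$$
By Cauchy–Schwarz and (3),
$$T(h^0+m)\le\Big((h^0+m)\sum_jj^2h^j\Big)^{1/2}=O(N^2n^{1/4}).$$

On the other hand, $\sum_jh^j=\dim G\ge N^2/3$. By (3), for a small absolute $\varepsilon>0$ and all large $n$, the terms with $|j|\le\varepsilon\sqrt n$ contribute at most $N^2/6$ to this sum. Therefore
$$\sum_{j>0}jh^j\ge\frac{\varepsilon}{12}N^2n^{1/2}.$$
So $(*)$ holds for all large $n$, uniformly in $d\ge3$. ∎
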